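\documentclass[12pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[a4paper, text={.8\paperwidth,.8\paperheight}, ratio=1:1]{geometry}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\tr}{tr}

\title{Formality of Arrangements with the Lattice of a Simplicial Arrangement or of a Free Line Arrangement
\footnotetext{\hspace{-1.8em}2020 Mathematics Subject Classification. 14N20, 32S22, 52C35.\\
Key words and phrases: Hyperplane arrangements, simplicial arrangements, free arrangements, $k$-formality}}
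\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that simplicial arrangements are $k$-formal for every $k$, and that so is every arrangement, over any field, with the intersection lattice of a simplicial arrangement. We show that every complex line arrangement with the intersection lattice of a free arrangement is formal, as Terao's conjecture predicts. We also give an arrangement of 9 hyperplanes which has a quadratic Orlik--Solomon algebra but is not 3-formal.
\end{abstract}

\section{Introduction}

An {\it arrangement} $\A$ is a finite set of linear hyperplanes $H=\ker\alpha_H$ in a finite-dimensional vector space $V$ over a field $\K$. Intersections of members of $\A$ are called {\it flats}. Ordered by reverse inclusion and ranked by codimension, they form the {\it intersection lattice} $L(\A)$. Two arrangements, possibly over different fields, are {\it lattice isomorphic} if their lattices are isomorphic. The {\it localization} $\A_X$ consists of the hyperplanes containing the flat $X$. We say that $\A$ is {\it formal} if the linear relations among the forms $\alpha_H$ are spanned by relations with three terms.

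Formality is a common consequence of several much studied properties. Falk and Randell \cite{FR87} proved that a complex arrangement is formal if its complement is a $K(\pi,1)$ space, or if its Orlik--Solomon algebra is quadratic. Yuzvinsky \cite{Yuz93} proved that free arrangements are formal. In 1994, Brandt and Terao \cite{BT94} went on to relations among relations, and so forth. This led them to a sequence of increasingly strong conditions, called {\it $k$-formality}, and they showed that free arrangements satisfy all of them. DiPasquale \cite{DiP} extended this to arrangements which carry a free multiplicity. Toh\v{a}neanu \cite{Toh07} determined the $k$-formal graphic arrangements, and Finis and Lapid \cite{FL} gave a direct proof of $k$-formality for restrictions of reflection arrangements.

It is natural to ask whether the theorems of Falk and Randell extend to $k\geq 3$ in the same way. To our knowledge, this has been open even for {\it simplicial} arrangements, whose complexified complements are $K(\pi,1)$ spaces by Deligne's theorem \cite{Del72}. Simplicial arrangements need not be free, and they have not been classified.

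A second question concerns the role of the lattice. Yuzvinsky \cite{Yuz93} found two lattice isomorphic line arrangements of which only one is formal. One therefore asks whether the lattice of a free or $K(\pi,1)$ arrangement forces all of its realizations to be formal (see \cite[Section 3]{FR00}). M\"oller, M\"ucksch and R\"ohrle \cite{MMR} showed that the lattice of a simplicial arrangement does so. For free arrangements over a fixed field, a positive answer would follow from Terao's conjecture that freeness depends only on the lattice. Tsujie \cite{Tsu26} recently disproved that conjecture over $\mathbb{F}_{121}$. For complex line arrangements it is known up to twenty lines \cite{Twenty}.

In this paper we answer the first question for simplicial arrangements of every rank, and in fact for all realizations of their lattices over all fields (Theorem \ref{thm:simplicial}). For quadratic Orlik--Solomon algebras the answer is negative (Proposition \ref{prop:example}). We answer the second question for free complex arrangements of any number of lines (Theorem \ref{thm:free}). We do not settle either question for general $K(\pi,1)$ arrangements, nor the second one for free arrangements of rank at least 4.

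Section 2 collects definitions and known results. Section 3 treats line arrangements by counting intersection points. In Section 4 we identify the obstruction to $k$-formality with a homology group of the fan of a real arrangement, and we bound it in terms of the faces of dimension $k+1$. Section 5 contains the theorem on simplicial arrangements and the example.

\section{Preliminaries}

We assume throughout that $\A$ is {\it essential}, that is, the largest element of $L(\A)$ is the flat $0$. We write $\ell=\dim V$, and $r(X)$ for the codimension of a flat $X$. The localization $\A_X$ is regarded as an essential arrangement in $V/X$.

The {\it relation spaces} $R_k(Y)$ of Brandt and Terao come with compatible maps $R_k(X)\to R_k(Y)$ for flats $X\leq Y$. They are defined recursively. Let $R_0(Y)=Y^*$, with the restriction maps. Given $R_k$, put
\[
P_k(Y)=\bigoplus_{X\leq Y,\ r(X)=k}R_k(X),
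\]
let $\pi_k(Y)\colon P_k(Y)\to R_k(Y)$ be the sum of the given maps, and set
\[
R_{k+1}(Y)=\ker\pi_k(Y).
\]
For $Y\leq Y'$, the inclusion $P_k(Y)\subseteq P_k(Y')$ restricts to an inclusion $R_{k+1}(Y)\subseteq R_{k+1}(Y')$.

Thus $P_0(Y)=V^*$, the space $R_1(Y)$ is spanned by the forms $\alpha_H$ with $H\in\A_Y$, and $R_2(Y)$ is the space of linear relations among these forms. For $k\geq 1$, the map $\pi_k(Y)$ depends only on $\A_Y$.

\begin{Def}
An arrangement $\A$ is {\em $k$-formal} if $\pi_j(0)$ is surjective for $2\leq j\leq k$. It is {\em totally formal} if every localization of $\A$, including $\A$ itself, is $k$-formal for every $k$.
\end{Def}

Formality is the same as 2-formality. The maps $\pi_0(Y)$ and $\pi_1(Y)$ are always surjective. So is $\pi_k(Y)$ for $k\geq r(Y)$: it is the identity if $k=r(Y)$, and its target is zero if $k>r(Y)$. In particular, a formal arrangement of rank 3 is totally formal.

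We view an arrangement of rank 3 as an arrangement of projective lines, and denote by $n_H$ the number of intersection points on the line $H$. An arrangement is {\it free} if its module of logarithmic derivations is free. By Terao's factorization theorem (see \cite{OT92}), a free arrangement of $n$ lines has characteristic polynomial $(t-1)(t-a)(t-b)$, with integers $a\leq b$ such that $a+b=n-1$. We will use the following two theorems.

\begin{thm}[\cite{Yuz93}, \cite{BT94}]\label{thm:BT}
A free arrangement is $k$-formal for every $k$.
\end{thm}

\begin{thm}[\cite{Abe14}]\label{thm:Abe}
Let $\A$ be a line arrangement with characteristic polynomial $(t-1)(t-a)(t-b)$, where $a\leq b$ are integers.
\begin{enumerate}
\item If $n_H\in\{a+1,b+1\}$ for some $H\in\A$, then $\A$ is free.
\item If $\A$ is free, then every $H\in\A$ satisfies $n_H\leq a+1$ or $n_H=b+1$.
\end{enumerate}
\end{thm}

Now let $\B$ be an essential arrangement in $\R^\ell$. It divides $\R^\ell$ into closed pointed cones, called its {\it faces}. Faces of dimension 1 are {\it rays}, and faces of dimension $\ell$ are {\it chambers}. We denote by $v(F)$ the number of rays of a face $F$. A face is {\it simplicial} if $v(F)=\dim F$, and $\B$ is {\it simplicial} if all its chambers, and hence all its faces, are simplicial.

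Suppose that a face $F_0$ spans the flat $X$. Near a relative interior point of $F_0$, the arrangements $\B$ and $\B_X$ coincide. So the projection to $\R^\ell/X$ gives an isomorphism from the poset of faces of $\B$ containing $F_0$ to the poset of faces of $\B_X$. In particular, localizations of a simplicial arrangement are simplicial.

\section{Line arrangements with the lattice of a free arrangement}

A line arrangement which is not formal comes from a configuration in projective 3-space. We will see that this forces one of its lines to carry many intersection points.

The first lemma is the standard balancing of a stable configuration of vectors (compare Forster \cite{For02}). We include a proof for completeness.

\begin{lemma}\label{lemma:balance}
Let $v_1,\dots,v_n$ be nonzero vectors in $\C^4$. Assume that for $s=1,2,3$, every subspace of dimension $s$ contains fewer than $sn/4$ of them. Then there is a Hermitian inner product on $\C^4$ for which the orthogonal projections $p_i$ onto $\C v_i$ satisfy $\sum_i p_i=\frac n4\,\mathrm{Id}$.
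\end{lemma}

\begin{proof}
Consider the function $\Phi(h)=\sum_i\log h(v_i,v_i)$ on positive definite Hermitian forms of determinant 1. We claim that its sublevel sets are compact. Let $h_j$ be a sequence which leaves every compact set. We can write
\[
h_j(v,v)=\sum_{s=1}^4 e^{\lambda_{j,s}}\,|\langle v,u_{j,s}\rangle|^2,
\qquad \lambda_{j,1}\leq\dots\leq\lambda_{j,4},\qquad \sum_s\lambda_{j,s}=0,
\]
where $u_{j,1},\dots,u_{j,4}$ is orthonormal for the standard inner product. Then $\lambda_{j,4}-\lambda_{j,1}\to\infty$. After passing to a subsequence, we may assume that $u_{j,s}\to u_s$.

Let $U_s$ be the span of $u_1,\dots,u_s$, and let $m_s$ be the number of $v_i$ in $U_s$. If $v_i\in U_s\setminus U_{s-1}$, then $\langle v_i,u_s\rangle\neq0$. Hence $\log h_j(v_i,v_i)\geq\lambda_{j,s}-c$ for a constant $c$ and all large $j$. Summation by parts gives
\[
\Phi(h_j)+nc\ \geq\ \sum_{s=1}^4(m_s-m_{s-1})\lambda_{j,s}
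=\sum_{s=1}^3\Big(\frac{sn}4-m_s\Big)(\lambda_{j,s+1}-\lambda_{j,s}).
\]
The right side tends to infinity, which proves the claim.

So $\Phi$ attains its minimum at some form $h$. Differentiating at $h$, we get $\sum_i\tr(Tp_i)=0$ for every $h$-self-adjoint operator $T$ of trace zero. Therefore $\sum_ip_i$ is a scalar operator, and its trace is $n$.
\end{proof}

Inequality \eqref{eq:incidences} below is a special case of the Miyaoka--Yau inequality of de Borbon and Panov \cite{dBP1}. Its derivation from a balanced inner product follows their idea in \cite{dBP2}. Related scaling arguments appear in \cite{DGOS18}.

\begin{prop}\label{prop:space}
Suppose that $n$ distinct points span $\mathbb{CP}^3$. Then one of them lies on more than $n/2$ of the lines joining pairs of the points.
\end{prop}

\begin{proof}
{\bf Case 1:} Some plane contains more than $n/2$ of the points. A point outside this plane is joined to them by distinct lines.

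\medskip\noindent
{\bf Case 2:} Every plane contains at most $n/2$ of the points. Then $n\geq6$, and every line contains at most $n/2-1$ of the points. So Lemma \ref{lemma:balance} applies to vectors representing the points, and we get
\[
\sum_{i\neq j}\tr(p_ip_j)=\tr\Big(\big(\textstyle\sum_ip_i\big)^2\Big)-n=\dfrac{n^2}4-n.
\]
Let $\Lambda$ be a joining line which contains $m_\Lambda$ of the points. The operator $\sum_{i\in\Lambda}p_i$ is self-adjoint, of rank 2 and of trace $m_\Lambda$. Hence its square has trace at least $m_\Lambda^2/2$. Each pair of points lies on exactly one joining line, so
\[
\frac{n^2}4-n\ \geq\ \sum_\Lambda\Big(\frac{m_\Lambda^2}2-m_\Lambda\Big)
=\binom n2-\frac12\sum_\Lambda m_\Lambda.
\]
This is equivalent to
\begin{equation}\label{eq:incidences}
\sum_\Lambda m_\Lambda\geq n\Big(\frac n2+1\Big).
\end{equation}
Therefore some point lies on at least $n/2+1$ joining lines.
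\end{proof}

\begin{prop}\label{prop:few}
Let $\A$ be an arrangement of $n$ lines in $\mathbb{CP}^2$ such that $n_H\leq n/2$ for every $H\in\A$. Then $\A$ is formal.
\end{prop}

\begin{proof}
Assume that $\A$ is not formal. Choose a subspace $R'$ of codimension 1 in $R_2(0)$ which contains the image of $\pi_2(0)$. Since $P_1(0)/R_2(0)\cong V^*$, the space $W=P_1(0)/R'$ has dimension 4. Let $w_H\in W$ be the class of the basis vector $\alpha_H$ of $P_1(0)=\bigoplus_H\C\alpha_H$. The vectors $w_H$ span $W$, and the map $W\to V^*$ sends $w_H$ to $\alpha_H$. So they define $n$ distinct points spanning $\mathbb{P}(W)$.

A relation among three of the $w_H$ gives a relation among the corresponding forms. Conversely, a relation among three forms lies in the image of $\pi_2(0)$, and so it holds among the $w_H$. Thus the joining lines through $w_H$ correspond bijectively to the intersection points on $H$. Proposition \ref{prop:space} now gives a line with $n_H>n/2$, a contradiction.
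\end{proof}

\begin{rmk}
The bound $n/2$ cannot be replaced by $n/2+1$. For $m\geq2$, take the $n=6m$ hyperplanes $x_i=\zeta x_j$ in $\C^4$, where $\zeta^m=1$. Each of them contains $3m+1$ flats of rank 2. A generic section is a line arrangement with $n_H=n/2+1$ for all $H$. Its three-term relations already hold in $\C^4$, so they span a space of dimension at most $n-4$. Hence it is not formal.
\end{rmk}

\begin{thm}\label{thm:free}
Let $\A$ be a complex line arrangement which is lattice isomorphic to a free arrangement. Then $\A$ is formal.
\end{thm}

\begin{proof}
The characteristic polynomial $(t-1)(t-a)(t-b)$, $a\leq b$, and the numbers $n_H$ depend only on the lattice. If $n_H\in\{a+1,b+1\}$ for some $H$, then $\A$ is free by Theorem \ref{thm:Abe}(1), and formal by Theorem \ref{thm:BT}. Otherwise, we apply Theorem \ref{thm:Abe}(2) to the free arrangement and get $n_H\leq a\leq(n-1)/2$ for every $H$. Then $\A$ is formal by Proposition \ref{prop:few}.
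\end{proof}

\section{Arrangements with the lattice of a real arrangement}

In this section, $\A$ is an arrangement of rank $\ell$ over any field $\K$, and $\B$ is an arrangement in $\R^\ell$ with a fixed isomorphism $L(\B)\cong L(\A)$. We use the faces of $\B$ to compute with the relation spaces of $\A$.

A {\it system} $G$ consists of a $\K$-vector space $G(F)$ for each face $F$ of $\B$, and of linear maps $G(F)\to G(F')$ for $F'\subseteq F$ which are compatible with composition. Orient all faces, and let $[F:F']=\pm1$ be the incidence number of a face $F$ and a facet $F'$ of $F$. We obtain a chain complex
\[
C_i(G)=\bigoplus_{\dim F=i}G(F),\qquad 0\leq i\leq\ell,
\]
whose boundary map is the sum of the maps $G(F)\to G(F')$ multiplied by $[F:F']$. Its homology $H_i(G)$ does not depend on the orientations. A short exact sequence of systems gives a long exact homology sequence.

Complexes of this kind are familiar from Billera's work on splines \cite{Bil88}. Bernstein and Lunts \cite{BL94} and Brion \cite{Bri97} used them for polynomial functions on fans, and the acyclicity on simplicial fans which underlies Theorem \ref{thm:bound} is well known in that setting. Finis and Lapid \cite{FL} studied such complexes together with relation spaces.

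We need two basic systems. For a flat $X$ of $\B$, let $E_X(F)=\K$ if $F\subseteq X$, and $E_X(F)=0$ otherwise. For a ray $\rho$, let $S_\rho(F)=\K$ if $\rho\subseteq F$, and $S_\rho(F)=0$ otherwise. In both systems, the maps between nonzero spaces are identities.

\begin{lemma}\label{lemma:basic}
We have $H_i(E_X)=0$ for $i\neq\dim X$, and $H_i(S_\rho)=0$ for $i\neq\ell$.
\end{lemma}

\begin{proof}
The faces contained in $X$ cut the unit sphere of $X$ into cells. A face of dimension $i$ gives a cell of dimension $i-1$, and the origin gives the empty cell. So $C_\bullet(E_X)$ is the augmented cellular chain complex of this sphere, shifted by one. This proves the first statement.

The faces containing $\rho$ correspond to the faces of the localization $\B_{\R\rho}$ in $\R^\ell/\R\rho$, with dimensions lowered by one. Orient each such face by an orientation of its image followed by the direction of $\rho$. Then the incidence numbers agree. Hence $C_\bullet(S_\rho)$ is the complex of the constant system on $\B_{\R\rho}$, shifted by one. By the first statement, the constant system has homology only in degree $\ell-1$.
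\end{proof}

For a face $F$, denote by $|F|\subseteq V$ the flat of $\A$ which corresponds to the linear span of $F$. Then $\dim_\K|F|=\dim F$, and $F'\subseteq F$ implies $|F|\leq|F'|$. So $F\mapsto R_k(|F|)$ and $F\mapsto P_k(|F|)$ are systems, which we denote again by $R_k$ and $P_k$. For $1\leq k<\ell$, we put
\[
Q_k(\A)=R_k(0)\Big/\sum_{r(X)=\ell-1}R_k(X).
\]
This space measures the relations of order $k$ which do not come from proper localizations.

\begin{thm}\label{thm:shift}
Let $1\leq k<\ell$. Assume that $\pi_j(Y)$ is surjective for all $j<k$ and all $Y\in L(\A)$. Then $Q_k(\A)\cong H_k(R_0)$.
\end{thm}

\begin{proof}
Identify the flats of $\A$ with those of $\B$. By definition,
\[
P_j=\bigoplus_{r(X)=j}R_j(X)\otimes E_X.
\]
Hence $H_i(P_j)=0$ for $i\neq\ell-j$, by Lemma \ref{lemma:basic}. For $0\leq j<k$, our assumption gives a short exact sequence of systems
\[
0\to R_{j+1}\to P_j\to R_j\to0.
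\]
Its homology sequence contains
\[
H_{k-j}(P_j)\to H_{k-j}(R_j)\to H_{k-j-1}(R_{j+1})\to H_{k-j-1}(P_j).
\]
Both outer terms vanish, because $k-j<\ell-j$. Therefore
\[
H_k(R_0)\cong H_{k-1}(R_1)\cong\dots\cong H_0(R_k).
\]
Finally, $H_0(R_k)$ is the cokernel of $\bigoplus_\rho R_k(|\rho|)\to R_k(0)$, where $\rho$ runs over the rays. The flats $|\rho|$ are exactly the flats of rank $\ell-1$, so this cokernel is $Q_k(\A)$.
\end{proof}

The group $H_k(R_0)$ may depend on the realization $\A$. However, it has an upper bound which involves only the faces of $\B$.

\begin{thm}\label{thm:bound}
Under the assumptions of Theorem \ref{thm:shift},
\[
\dim Q_k(\A)\ \leq\sum_{\dim F=k+1}\big(v(F)-k-1\big).
\]
\end{thm}

\begin{proof}
We claim that for every face $F$, the lines $|\rho|$ with $\rho\subseteq F$ span $|F|$. This is clear for $F=\{0\}$. Otherwise, choose a facet $F'$ of $F$ and a ray $\rho$ of $F$ which is not in $F'$. Then $\rho$ is not in the linear span of $F'$. Since the lattices are isomorphic, $|\rho|\not\subseteq|F'|$. Comparing dimensions, we get $|F|=|F'|+|\rho|$, and the claim follows by induction.

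Consider the system $S=\bigoplus_\rho|\rho|^*\otimes S_\rho$. Restriction of linear forms to the lines $|\rho|$ gives maps
\[
R_0(|F|)=|F|^*\longrightarrow S(F)=\bigoplus_{\rho\subseteq F}|\rho|^*.
\]
They commute with the maps to smaller faces, and they are injective by the claim. So we have an exact sequence of systems
\[
0\to R_0\to S\to G\to0,\qquad \dim G(F)=v(F)-\dim F.
\]
Since $k<\ell$, Lemma \ref{lemma:basic} gives $H_k(S)=0$. Hence $H_k(R_0)$ is a quotient of $H_{k+1}(G)$, and its dimension is at most $\dim C_{k+1}(G)$. Now apply Theorem \ref{thm:shift}.
\end{proof}

\section{Arrangements with simplicial faces}

The bound of Theorem \ref{thm:bound} vanishes when the faces of dimension $k+1$ are simplicial. We first assume that this holds in every dimension. We then show that the assumption on the chambers cannot be dropped.

\subsection{All faces are simplicial}

\begin{thm}\label{thm:simplicial}
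Let $\A$ be an arrangement over any field which is lattice isomorphic to a simplicial arrangement $\B$. Then $\A$ is totally formal. In particular, every simplicial arrangement is $k$-formal for every $k$.
\end{thm}

\begin{proof}
We use induction on the rank $\ell$. There is nothing to prove for $\ell\leq2$. Let $Y\neq0$ be a flat of $\A$. Then $\A_Y$ has rank less than $\ell$, and it is lattice isomorphic to a localization of $\B$, which is simplicial. So $\pi_k(Y)$ is surjective for all $k$.

It remains to show that $\pi_k(0)$ is surjective for $2\leq k<\ell$. We do this by a second induction, on $k$. We may thus assume that $\pi_j(Y)$ is surjective for all $j<k$ and all flats $Y$, including $Y=0$. Every face of $\B$ is simplicial, so Theorem \ref{thm:bound} gives $Q_k(\A)=0$. In other words, $R_k(0)$ is spanned by the subspaces $R_k(X)$ with $r(X)=\ell-1$. Each of these is the image of $P_k(X)\subseteq P_k(0)$, because $\pi_k(X)$ is surjective. Hence $\pi_k(0)$ is surjective.
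\end{proof}

\subsection{All faces apart from the chambers are simplicial}

Let $V$ be the 4-dimensional space of real $3\times3$ matrices $(x_{ij})$ whose row sums and column sums are zero. Let $\mathcal{C}$ be the arrangement of the 9 hyperplanes $x_{ij}=0$ in $V$. It is the cographic arrangement of the complete bipartite graph $K_{3,3}$.

\begin{prop}\label{prop:example}
The arrangement $\mathcal{C}$ has the following properties:
\begin{enumerate}
\item every face of dimension at most 3 is simplicial;
\item it is formal but not 3-formal;
\item its Orlik--Solomon algebra is quadratic.
\end{enumerate}
\end{prop}

\begin{proof}
(1) By symmetry, it is enough to consider the faces in the hyperplane $x_{11}=0$. There we have $x_{13}=-x_{12}$, $x_{31}=-x_{21}$ and $x_{22}+x_{23}+x_{33}+x_{32}=0$. So we can write
\[
x_{22}=u_1-u_2,\quad x_{23}=u_2-u_3,\quad x_{33}=u_3-u_4,\quad x_{32}=u_4-u_1.
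\]
Then $x_{21}=u_3-u_1$ and $x_{12}=u_2-u_4$. Thus the other hyperplanes cut out the braid arrangement of rank 3, which is simplicial.

(2) The relations among the forms are $\sum_{i,j}(a_i-b_j)x_{ij}=0$, with $a_i,b_j\in\R$. Regard the forms as the edges of $K_{3,3}$, and the numbers $a_i$, $b_j$ as labels of its vertices. The circuits, that is, the minimal dependent sets, are then the minimal edge cuts. Write $\delta(U)$ for the set of edges leaving a vertex set $U$. The minimal cuts are the sets $\delta(U)$ where $U$ is a vertex, a pair of adjacent vertices, or a path with three vertices. They have 3, 4 and 5 elements, respectively.

Hence the only flats $X$ of rank 2 with $R_2(X)\neq0$ are the six flats given by the rows and the columns, and each of them carries one relation. These six relations span the 5-dimensional space $R_2(0)$, so $\mathcal{C}$ is formal. The space $R_3(0)$ has dimension 1. Its generator says that the sum of the row relations equals the sum of the column relations, so it involves all six flats. Their intersection is $0$. Therefore $R_3(X)=0$ for every flat $X\neq0$, and $\pi_3(0)$ is not surjective.

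(3) We use the well-known fact that a circuit with a chord is not needed to generate the Orlik--Solomon ideal, and we recall its proof. The ideal is generated by the elements
\[
\partial e_C=\pm\prod_{i\in C\setminus\{c\}}(e_i-e_c)
\]
of the exterior algebra, where $C$ is a circuit and $c$ is any element of $C$. Suppose that $C$ is the symmetric difference of two circuits $C_1$ and $C_2$ with $C_1\cap C_2=\{g\}$. Put $f_i=e_i-e_g$ for $i\in C$. Then $\partial e_C$ is a linear combination of products of all but one of the $f_i$. Each such product is divisible by $\partial e_{C_1}$ or by $\partial e_{C_2}$.

Let $u,v,w$ be a path in $K_{3,3}$. The circuit $\delta(\{u,v\})$ is the symmetric difference of $\delta(\{u\})$ and $\delta(\{v\})$, which share only the edge $uv$. The circuit $\delta(\{u,v,w\})$ is the symmetric difference of $\delta(\{u,v\})$ and $\delta(\{w\})$, which share only the edge $vw$. So the circuits with three elements generate the ideal.
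\end{proof}

For a totally formal arrangement, we have $\dim R_{k+1}(Y)=\dim P_k(Y)-\dim R_k(Y)$ for all $k$ and $Y$, starting from $\dim R_0(Y)=\ell-r(Y)$. Theorems \ref{thm:free} and \ref{thm:simplicial} therefore have the following consequence.

\begin{cor}
Let $\A$ be an arrangement over any field with the lattice of a simplicial arrangement, or a complex line arrangement with the lattice of a free arrangement. Then the dimensions of all relation spaces of $\A$ are determined by $L(\A)$.
\end{cor}

\end{document}
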